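# A Logarithmic Lower Bound on the Central Charge of Weakly Random $q$-State Potts Models in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the quenched free energy $f_L$ of the self-dual random-bond Potts model on a periodic strip of width $L$. For every $q>1$ and every bounded, non-zero disorder, however weak, we prove that $\limsup_L \frac{6}{\pi}L^2(f_L-f_\infty)\ge\kappa\ln q$, where $\kappa>0$ is an absolute constant. The effective central charge therefore grows at least logarithmically with $q$, a behaviour so far seen at finite disorder only numerically.

---

Bond disorder has its strongest effect on the two-dimensional Potts model when $q>4$, where the pure transition is of first order. Heuristic arguments [1] indicate that any disorder removes the latent heat, and Aizenman and Wehr proved that it does [2]. Early simulations at $q=8$ gave Ising exponents [3], and it was proposed that Ising behaviour might be the rule [4]. Picco tested this proposal by measuring the central charge on strips [5]. He found $c\simeq N/2$ for $q=2^N$, and more generally $c(q_1q_2)\simeq c(q_1)+c(q_2)$. Further transfer matrix work [6,7] led to the conjecture $c(q)=\frac12\log_2q+O(1)$, and computations at $q=\infty$ gave $c/\ln q=0.74(2)$ [8].

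These values are all numerical. The formula $c=\frac{5\sqrt3}{4\pi}\ln q$ has been derived in the percolation limit [6], where the disorder is infinite, and scattering theory gives a line of random fixed points for all $q$ [9]. On the rigorous side, Chayes and Shtengel proved the divergence of the susceptibility at self-dual points [10]. Su and Sun recently found the length at which weak disorder rounds the transition, with a crossing estimate at one scale of that order [11]. To our knowledge it has not been shown, for $q>4$ and finite disorder, that the central charge is even positive.

In this Letter we prove three results. The first is that the finite-size correction to the free energy is never negative. The second is that a latent heat which survives to large scales makes this correction much larger than $L^{-2}$. The third and main result is that the central charge is at least $\kappa\ln q$, with a constant $\kappa$ that does not depend on the disorder. No conformal invariance is assumed.

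We use the random-cluster representation, with real $q>1$. For a finite graph $G=(V,E)$ let
$$
Z_G=\sum_{\omega\subset E}q^{-r(\omega)}\prod_{e\in\omega}v_e ,\qquad v_e=\sqrt q\,e^{h_e}. \tag{1}
$$
Here $\omega$ is the set of open edges, and $r(\omega)$ is $|V|$ minus the number of clusters. For integer $q$, the Potts partition function with $e^{\beta J_e}=1+v_e$ is $q^{|V|}Z_G$. We write $\phi_G$ for the probability measure defined by (1).

The $h_e$ are independent with a common law $\mu$, and $\mathbb E$ is the average over them. We assume that $\mu$ is symmetric, is supported in some interval $[-H,H]$, and is not concentrated at $0$. The symmetry is the self-duality condition [12]. The two-valued disorder of [5] is the case $h_e=\pm H$.

Let $Z_{L,N}$ be the partition function of the square-lattice cylinder with circumference $L\ge3$ and $N$ rows. Set
$$
f_L=\lim_{N\to\infty}\frac{\mathbb E\ln Z_{L,N}}{LN},\qquad f_\infty=\lim_{L\to\infty}f_L,\qquad c_L=\frac6\pi L^2(f_L-f_\infty).
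$$
The effective central charge $c(q)$ measured in [5–7] is the limit of $c_L$ [13].

For a finite set $D$ of edges of $\mathbb Z^2$, let $\phi^0_D$ and $\phi^1_D$ be the measures on $D$ with all other edges closed (free) or open (wired). Put $\Delta_D=\phi^1_D-\phi^0_D$. Let $\Lambda(x,\ell)$ be the set of edges with midpoint in $x+[-\ell,\ell]^2$, and $\Lambda_\ell=\Lambda(0,\ell)$. The latent heat at the integer scale $\ell\ge1$ is measured by
$$
m_\ell=\ell^{-2}\sum_{e\in\Lambda_\ell}\mathbb E\,\Delta_{\Lambda_\ell}(e\text{ open})\in[0,12].
$$

We can now state the results. *First, for every $L\ge3$ and every bounded law $\mu$, symmetric or not,*
$$
f_L\ge f_{2L}\ge f_\infty . \tag{2}
$$
*Second, there are $A_1,A_2>0$, depending only on $q$ and $\mu$, such that for all $L\ge3$ and $\ell\ge1$,*
$$
f_L-f_\infty\ge A_1\frac{m_\ell^4}{L}-\frac{A_2}{\ell}. \tag{3}
$$
*Third, there is an absolute constant $\kappa>0$ such that, for every $q>1$, every $\mu$ as above and all $n\ge n_0(q,\mu)$,*
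$$
\max_{n\le L\le n^{65}}c_L\ \ge\ \kappa\ln q . \tag{4}
$$
*In particular $c(q)\ge\kappa\ln q$ whenever the limit $c(q)$ exists.*

The proofs use the following standard facts [14,15]. A positive weight $w$ is log-supermodular if $w(\omega\cup\omega')w(\omega\cap\omega')\ge w(\omega)w(\omega')$. For such a weight, increasing events are positively correlated (FKG), and the conditional law of a set of edges increases stochastically with the state of the others. Summing over some of the edges preserves log-supermodularity.

The weight in (1) is log-supermodular because $r$ is a rank function, hence submodular. The measure $\phi_G$ increases when a $v_e$ increases, when edges are added and when vertices are identified. Any conditional law on $D$, given the other edges, lies between $\phi^0_D$ and $\phi^1_D$. On increasing events, $\Delta_D$ is thus non-negative and decreases as $D$ grows. Planar duality exchanges wired and free boundary conditions and sends $h_e$ to $-h_e$. Increasing functions of independent variables are positively correlated (Harris).

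We also need the effect of a single edge. One has
$$
Z_G=Z_{G\setminus e}\,(1+v_ey_e),\qquad \phi_G(e\text{ open})=\frac{v_ey_e}{1+v_ey_e}. \tag{5}
$$
Here $y_e\in[1/q,1]$ is the mean, under $\phi_{G\setminus e}$, of the variable equal to $1$ if the ends of $e$ are connected and to $1/q$ otherwise. It does not depend on $h_e$, and it increases with the other couplings and with the boundary condition.

By (5), deleting an edge changes $\ln Z$ by a bounded amount. The usual subadditivity argument then shows that the limits $f_L$ and $f_\infty$ exist, and that
$$
\mathbb E\ln Z_{L,N}=LNf_L+O(L),\qquad \mathbb E\ln Z^\tau_{\Lambda_\ell}=4\ell^2f_\infty+O(\ell), \tag{6}
$$
where $\tau=0,1$ is the boundary condition. The error terms depend only on $q$ and $H$.

We begin with (2), in a stronger form. Let $W(\omega)$ be the number of clusters containing a cycle that winds around the cylinder. We claim that
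$$
\mathbb E\ln Z_{2L,N}\le2\,\mathbb E\ln Z_{L,N}+\mathbb E\ln\phi_{L,N}\big(q^{-W}\big). \tag{7}
$$

The cylinder of circumference $2L$ is a double cover of the cylinder of circumference $L$. Its edges form two sheets, exchanged by a half-turn. Let $e,e'$ be two edges exchanged in this way, and consider $\ln Z_{2L,N}$ as a function $\Phi(h_e,h_{e'})$. Its mixed derivative is the covariance of the two edge variables, which is non-negative by FKG. Hence
$$
\Phi(s,s)+\Phi(s',s')\ge\Phi(s,s')+\Phi(s',s).
$$
Averaging over $s,s'$ shows that $\mathbb E\ln Z_{2L,N}$ does not decrease when $h_{e'}$ is replaced by a copy of $h_e$; this is Lorentz's rearrangement inequality [16]. We make this replacement for each pair in turn, so that both sheets carry the same couplings.

The weight of a configuration on the cover is then a log-supermodular function $g(\omega,\omega')=g(\omega',\omega)$ of its two sheets. Every such function satisfies
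$$
\sum_{\omega,\omega'}g(\omega,\omega')\le\Big(\sum_\omega\sqrt{g(\omega,\omega)}\Big)^2. \tag{8}
$$
This is a case of Ruozzi's inequality for graph covers [17], and it has a short proof by induction on the number of edges. Sum over the last edge of both sheets, setting $g'(\eta,\eta')=\sum_{i,j\in\{0,1\}}g(\eta i,\eta'j)$. The function $g'$ is again symmetric and log-supermodular. Moreover
$$
g(\eta0,\eta1)^2=g(\eta0,\eta1)\,g(\eta1,\eta0)\le g(\eta0,\eta0)\,g(\eta1,\eta1),
$$
so $\sqrt{g'(\eta,\eta)}\le\sqrt{g(\eta0,\eta0)}+\sqrt{g(\eta1,\eta1)}$. The induction hypothesis for $g'$ now gives (8).

A winding cluster of $\omega$ lifts to one cluster of the cover, and any other cluster lifts to two. The rank of the lift is therefore $2r(\omega)+W(\omega)$. The right side of (8) equals $Z_{L,N}^2\,\phi_{L,N}(q^{-W/2})^2$, which is at most $Z_{L,N}^2\,\phi_{L,N}(q^{-W})$. This proves (7). Since $W\ge0$, we get $f_L\ge f_{2L}$, and iteration gives (2). The symmetry of $\mu$ was not used.

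We turn to (3). The idea is that of Imry and Wortis [1] and of Aizenman and Wehr [2]. A latent heat produces a near-kink in the free energy of the plane, while on a cylinder the disorder rounds the kink. For $|t|\le1$ consider the tilted law
$$
\mu_t(dh)=(1+th/H)\,\mu(dh),
$$
with average $\mathbb E_t$ and free energies $f_L(t)$, $f_\infty(t)$. Fix $t>0$ and write $\delta^2F=F(t)+F(-t)-2F(0)$. Applying (2) to $\mu_t$ and $\mu_{-t}$ gives
$$
2(f_L-f_\infty)\ge\delta^2f_\infty-\delta^2f_L . \tag{9}
$$
We bound the two terms separately. The constants $A_i$ below are positive and depend only on $q$ and $\mu$.

For the cylinder, let $X=\ln Z_{L,N}$, and let $M\le2LN$ be the number of edges. Changing one $h_e$ changes $X$ by at most $2H$, so $\operatorname{Var}X\le2MH^2$ by the Efron–Stein inequality. Let $\rho_t=\prod_e(1+th_e/H)$. Then
$$
\delta^2\,\mathbb E_tX=\mathbb E\big[(X-\mathbb EX)(\rho_t+\rho_{-t}-2)\big].
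$$
The expansion of $\rho_t+\rho_{-t}-2$ contains only products over non-empty sets of edges of even size, and these products are orthogonal. Hence, if $Mt^2\le1$,
$$
\mathbb E(\rho_t+\rho_{-t}-2)^2\le4\big(\cosh(Mt^2)-1\big)\le4(Mt^2)^2 .
$$
The Cauchy–Schwarz inequality and (6) give $\delta^2f_L\le A_3\big(t^2\sqrt{LN}+1/N\big)$. Suppose that $tL\le1/8$ and choose $N=\lceil L(tL)^{-4/3}\rceil$. Then $Mt^2\le4(tL)^{2/3}\le1$, and we obtain
$$
\delta^2f_L\le A_4\,t\,(tL)^{1/3}. \tag{10}
$$

For the plane, let $F^\tau(t)=\mathbb E_t\ln Z^\tau_{\Lambda_\ell}$. By (5) and $\int h\,d\mu=0$,
$$
\frac{dF^\tau}{dt}=\sum_{e\in\Lambda_\ell}\mathbb E_t\,\chi(y^\tau_e),\qquad \chi(y)=\int\frac hH\ln\big(1+\sqrt q\,e^hy\big)\,\mu(dh).
$$
Pairing $h$ with $-h$ in $\chi'$ shows that $\chi'\ge A_5$ on $[1/q,1]$. This is the only place where we use that the disorder is non-zero.

Since $y^\tau_e$ increases with the couplings and $\mu_t$ increases stochastically with $t$, each $F^\tau$ is convex. Also, by (5), $\Delta_{\Lambda_\ell}(e\text{ open})\le\sqrt q\,e^H(y^1_e-y^0_e)$. Therefore
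$$
F^1(t)-F^1(0)+F^0(-t)-F^0(0)\ge t\sum_e\mathbb E\big[\chi(y^1_e)-\chi(y^0_e)\big]\ge4A_6\,t\,\ell^2m_\ell .
$$
By (6), this yields
$$
\delta^2f_\infty\ge A_6\,t\,m_\ell-A_7/\ell. \tag{11}
$$

If $m_\ell=0$, then (3) follows from (2). Otherwise take $tL=\theta m_\ell^3$, with $\theta=\theta(q,\mu)>0$ so small that $tL\le1/8$ and $A_4\theta^{1/3}\le A_6/2$. Inserting (10) and (11) in (9) proves (3).

The proof of (4) distinguishes two cases, according to whether crossings survive free boundary conditions. A distinction of this kind is used for the pure model in [18]. Let $\mathcal C(n,n')$ be the event that an open path crosses $[-n,n]\times[-n',n']$ from left to right. Fix the absolute constants
$$
\lambda=2^{96},\qquad K=30\lambda,\qquad u_0=10^{-4},
$$
and set
$$
u(n)=\mathbb E\,\phi^0_{\Lambda_{Kn}}\big(\mathcal C(n,8n)\big).
$$
We shall prove two implications. *There are absolute constants $K'\in\mathbb N$ and $\kappa>0$ such that*
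$$
u(n)\ge u_0\quad\Longrightarrow\quad c_L\ge\kappa\ln q\ \text{ for }L=4K'n. \tag{12}
$$
*Moreover, for all $n,j\ge1$,*
$$
u(\lambda^in)<u_0\ \text{ for }0\le i<j\quad\Longrightarrow\quad m_\ell\ge\frac{64^{-j}}{200\,n^2}\ \text{ for }\ell=10\lambda^jn. \tag{13}
$$

To prove (12), we first pass from short crossings to long ones. We use Theorem 1 of Köhler-Schindler and Tassion [19], at aspect ratio $8$. It provides an increasing homeomorphism $\psi$ of $[0,1]$ such that
$$
P\big(\mathcal C(8n,n)\big)\ge\psi\big(P(\mathcal C(n,8n))\big)
$$
for all $n\ge1$ and every bond percolation measure $P$ on $\mathbb Z^2$ that is positively associated and invariant under the lattice symmetries.

We build such a measure from finite boxes. Let $s=Kn$. Select each site $x\in\mathbb Z^2$ independently with probability $1/(200s^2)$, and keep only the edges of the boxes $\Lambda(x,2s)$ at selected sites.

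A box meets at most $81s^2$ other possible boxes, and at most $49s^2$ possible boxes meet $\Lambda_s$. Consider chains of $k$ distinct selected boxes, each meeting the next and the first meeting $\Lambda_s$. Their expected number is at most $\frac{49}{200}\left(\frac{81}{200}\right)^{k-1}\le2^{-k}$. In particular all components of the retained graph are finite almost surely.

Put the measure (1) on each component, and let $P$ be the average of the resulting law over the selection and the couplings. It is invariant. It is positively associated by FKG and Harris, because the conditional law increases with the selection and with the couplings.

With probability at least $1-e^{-1/50}>1/100$, some site of $[-s,s]^2$ is selected, and then all of $\Lambda_s$ is retained. So $u(n)\ge u_0$ implies $P(\mathcal C(n,8n))\ge10^{-6}$. Hence $P(\mathcal C(8n,n))\ge2a$, where $a=\frac12\psi(10^{-6})>0$.

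Choose $k$ with $2^{-k}\le a$, and put $K'=4kK$. Outside an event of probability at most $a$, every component meeting $\Lambda_s$ lies in $\Lambda_{K'n}$. On these components the conditional law is then dominated by $\phi^0_{\Lambda_{K'n}}$. It follows that
$$
\mathbb E\,\phi^0_{\Lambda_{K'n}}\big(\mathcal C(8n,n)\big)\ge a. \tag{14}
$$

The next step produces the factor $\ln q$. Let $L=4K'n$, and call a cylinder of circumference $L$ with $L/2+1$ rows a band. Let $\phi$ be the measure (1) on a band, and let $\mathcal W$ be the event that some open cycle winds around it. Define a second measure by
$$
\tilde\phi(\omega)\propto\phi(\omega)\,q^{-\mathbf 1_{\mathcal W}(\omega)},\qquad\alpha=\tilde\phi(\mathcal W).
$$

The weight of $\tilde\phi$ is still log-supermodular. To see this, orient the edges. Attach to each edge its signed incidence vector, with one extra coordinate recording its signed crossing of a fixed seam of the band. The rank of the vectors attached to $\omega$ is $r(\omega)+\mathbf 1_{\mathcal W}(\omega)$, so this function is submodular. (It is the rank function of a lift matroid [20].)

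A translate of $\Lambda_{K'n}$ centred on the middle row fits in the band and contains no winding cycle. Conditionally on all other edges being closed, $\tilde\phi$ is the free measure of this box. So $\tilde\phi$ dominates that free measure.

Take $L/n$ points at spacing $n$ on the middle row. Around each point consider the translate of $\mathcal C(8n,n)$ and its rotation by a right angle. Each horizontal crossing meets the vertical crossings at its own point and at the next one. These $8K'$ increasing events therefore imply $\mathcal W$. By FKG for $\tilde\phi$, the value $\alpha$ is at least the product of their probabilities in the corresponding free boxes. By Harris and (14),
$$
\mathbb E\,\alpha\ge a^{8K'}. \tag{15}
$$
On the other hand, the definition of $\tilde\phi$ gives
$$
\phi(\mathcal W)=b(\alpha),\qquad b(\alpha):=\frac{q\alpha}{1+(q-1)\alpha}. \tag{16}
$$
Closing the cycle thus multiplies the odds by $q$.

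Now divide the long cylinder into consecutive edge-disjoint blocks of height $L+1$. The block starting at row $y$ consists of two parts. The lower part is the band with rows $y,\dots,y+L/2$. The upper part consists of the edges whose midpoints lie strictly between rows $y+L/2$ and $y+L+1$.

If each of the two rows bounding the upper part is contracted to a point, we obtain a planar graph whose dual is a band. Let $\alpha$ and $\alpha'$ be the values of $\tilde\phi(\mathcal W)$ for the lower band and for this dual band. They are independent, and they have the same law because $\mu$ is symmetric.

Call the block successful if its lower part contains an open winding cycle and its upper part contains a dual winding cycle. Given any configuration outside the part concerned, these two events have probability at least $b(\alpha)$ and $b(\alpha')$ respectively. This follows from (16), monotonicity and duality. So, given any configuration outside the block, it is successful with probability at least $b(\alpha)b(\alpha')$.

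The open cycles of two successful blocks are separated by a dual cycle. Hence $W$ is at least the number of successful blocks, and successive conditioning gives
$$
\phi_{L,N}\big(q^{-W}\big)\le\prod_{\text{blocks}}\Big[1-(1-q^{-1})\,b(\alpha)\,b(\alpha')\Big].
$$
Put $z=q-1$ and $\gamma=\alpha+\alpha'-\alpha\alpha'\le1$. The reciprocal of each factor is
$$
\frac{(1+\alpha z)(1+\alpha'z)}{1+\gamma z}=1+\alpha\alpha'z\,\frac{1+z}{1+\gamma z}\ \ge\ 1+\alpha\alpha'z\ \ge\ q^{\alpha\alpha'} ,
$$
where the last step uses the concavity of $z\mapsto(1+z)^{\alpha\alpha'}$. We insert this in (7) and let $N\to\infty$. With (2) and (15),
$$
f_L-f_\infty\ge f_L-f_{2L}\ge\frac{(\mathbb E\alpha)^2\ln q}{2L(L+1)}\ge\frac{a^{16K'}\ln q}{3L^2}.
$$
This proves (12) with $\kappa=\frac2\pi a^{16K'}$.

We now prove (13). When crossings are rare, the difference between free and wired boundary conditions is passed down from one scale to the next with little loss. We follow it along a tree of boxes, as in fractal percolation [21].

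Put $n_i=\lambda^in$. A box of level $i$ is a set $\Lambda(x,10n_i)$ with $x\in\mathbb Z^2$, and its core is $\Lambda(x,5n_i)$. For $i\ge1$, divide the core into $\nu=\lambda^2/16$ squares of side $40n_{i-1}$. The boxes of level $i-1$ with the same centres as these squares are the children of the box. They are disjoint and lie in its core.

Let $B=\Lambda(x,10n_i)$ have core $B'$ and parent $D$. We use three events:

- $\mathcal A$: an open path in $B\setminus B'$ joins an endpoint of an edge of $B'$ to an endpoint of an edge outside $B$.
- $\mathcal A^*$: the same event for the dual configuration.
- $\mathcal S$: the translate by $x$ of $\mathcal C(n_i,n_i)$.

Set
$$
\varepsilon(B)=\phi^0_D(\mathcal A)+\phi^1_D(\mathcal A^*)+\phi^0_D(\mathcal S)+\phi^1_D(\mathcal S^c),
$$
and call $B$ good if $\varepsilon(B)\le1/4$.

A path realizing $\mathcal A$ crosses one of four $2n_i\times16n_i$ rectangles in the short direction, and $\mathcal S$ implies one such crossing. The events $\mathcal A^*$ and $\mathcal S^c$ imply the corresponding dual crossings. The box of radius $Kn_i$ around the centre of any of these rectangles contains $D$. By monotonicity and duality, $\mathbb E\,\varepsilon(B)\le10\,u(n_i)$. Under the hypothesis of (13), a box of level $i<j$ therefore fails to be good with probability at most $40u_0$.

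Let $\mathcal E$ be an increasing event that depends only on $B'$. We claim that
$$
\Delta_D(\mathcal E)\ge\Delta_B(\mathcal E)-\varepsilon(B)\,\Delta_{B'}(\mathcal E). \tag{17}
$$

Under $\phi^0_D$, let $U$ be the set of vertices joined, by open paths in $B\setminus B'$, to an endpoint of an edge outside $B$. We include these endpoints in $U$. If $\mathcal A$ fails, the set $\Omega$ of edges with no endpoint in $U$ satisfies $B'\subset\Omega\subset B$. All edges from $U$ to its complement are then closed. Given $U$, the law on $\Omega$ is $\phi^0_\Omega$, so $\mathcal E$ has conditional probability at most $\phi^0_B(\mathcal E)$.

The event $\mathcal A$ does not depend on the edges of $B'$. Given $\mathcal A$, the probability of $\mathcal E$ is therefore at most $\phi^1_{B'}(\mathcal E)$. Using also $\phi^0_B(\mathcal E)\ge\phi^0_{B'}(\mathcal E)$, we get
$$
\phi^0_D(\mathcal E)\le\phi^0_B(\mathcal E)+\phi^0_D(\mathcal A)\,\Delta_{B'}(\mathcal E).
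$$
The same argument for the dual configuration gives
$$
\phi^1_D(\mathcal E)\ge\phi^1_B(\mathcal E)-\phi^1_D(\mathcal A^*)\,\Delta_{B'}(\mathcal E).
$$
Subtracting proves (17).

Consider a branch $B_0\subset B_1\subset\dots\subset B_j=\Lambda_\ell$ of the tree in which $B_0,\dots,B_{j-1}$ are good. Let $\mathcal S$ be the square crossing event of $B_0$, and put $d_i=\Delta_{B_i}(\mathcal S)$. Then $d_0\le1$, and $d_1\ge3/4$ because $B_0$ is good. For $i\ge2$, the box $B_{i-2}$ lies in the core of $B_{i-1}$, so (17) gives
$$
d_i\ge d_{i-1}-\tfrac14d_{i-2}.
$$
By induction $d_i\ge d_{i-1}/2$ for all $i\ge1$, and so $d_j\ge2^{-j}$. In a monotone coupling of $\phi^0_{\Lambda_\ell}$ and $\phi^1_{\Lambda_\ell}$, the two configurations can disagree on $\mathcal S$ only if they disagree on an edge of $B_0$. Hence
$$
\sum_{e\in B_0}\Delta_{\Lambda_\ell}(e\text{ open})\ge2^{-j}. \tag{18}
$$

It remains to count such branches. Call every box of level $0$ fertile. Call a box of higher level fertile if at least half of its children are both good and fertile. Whether a box is fertile depends only on the couplings inside it. Let $p_i$ be the probability that a box of level $i$ is not fertile.

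If a box is not fertile, then more than $\nu/4$ of its children are not good, or more than $\nu/4$ of them are not fertile. The first event has probability at most $160u_0$, by Markov's inequality. The children are fertile independently of each other. So, if $p_{i-1}\le1/8$, the second event has probability at most $8/\nu$, by Chebyshev's inequality. Since $p_0=0$ and $160u_0+8/\nu<1/8$, we have $p_i\le1/8$ for all $i\le j$.

With probability at least $7/8$, the box $\Lambda_\ell$ is therefore fertile. It then contains at least $(\nu/2)^j$ disjoint boxes $B_0$ that satisfy (18). Thus
$$
m_\ell\ge\frac78\cdot\frac{(\nu/4)^j}{100\,\lambda^{2j}n^2}\ge\frac{64^{-j}}{200\,n^2},
$$
which is (13).

We can now prove (4). Let $n\ge4K'$, and let $j$ be the least integer with $\lambda^j\ge n^{63}$.

Suppose first that $u(\lambda^in)\ge u_0$ for some $i<j$. Then (12) gives $c_L\ge\kappa\ln q$ for $L=4K'\lambda^in$, and this width lies in $[n,n^{65}]$.

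Otherwise (13) applies, with $\ell=10\lambda^jn\ge n^{64}$. Since $64^j=(\lambda^j)^{1/16}\le64\,n^4$, we have $m_\ell\ge n^{-6}/12800$. Taking $L=n^{32}$ in (3) gives
$$
c_L\ge\frac6\pi\left(\frac{A_1}{12800^4}\,n^8-A_2\right).
$$
This exceeds $\kappa\ln q$ once $n\ge n_0(q,\mu)$, and the proof of (4) is complete.

We close with some comments on these bounds. The strength of the disorder enters only through $A_1$ and $A_2$. It therefore affects the threshold $n_0$ but not the amplitude $\kappa$. This agrees with the picture in [5], where the disorder strength sets a crossover length and the central charge is universal. The bound applies in particular to the ratio $J_0/J_1=10$ of that work, for every $q$.

Inequality (3) also has a consequence of its own. If $c_L$ stays bounded, as conformal invariance requires, the choice $L=\lceil\sqrt\ell\,\rceil$ gives $m_\ell=O(\ell^{-1/8})$. A finite central charge thus forces the latent heat to vanish as a power of the size.

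In conclusion, the central charge of the weakly random Potts model cannot remain bounded as $q$ increases. No fixed number of Ising models describes the transition for all $q$, and a description by decoupled Ising models would need at least $2\kappa\ln q$ of them. This establishes, as a lower bound, the order of growth found numerically in [5–8]. The result is one-sided: we have not proved that $c_L$ converges, nor a matching upper bound. Our constant $\kappa$ is also far smaller than the conjectured $1/(2\ln2)$. The exact amplitude and the factorization law itself remain open.

---

[1] Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979); K. Hui and A. N. Berker, Phys. Rev. Lett. **62**, 2507 (1989).

[2] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989); Commun. Math. Phys. **130**, 489 (1990).

[3] S. Chen, A. M. Ferrenberg and D. P. Landau, Phys. Rev. Lett. **69**, 1213 (1992).

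[4] J. Cardy, J. Phys. A **29**, 1897 (1996).

[5] M. Picco, Phys. Rev. Lett. **79**, 2998 (1997); cond-mat/9704221.

[6] J. Cardy and J. L. Jacobsen, Phys. Rev. Lett. **79**, 4063 (1997); J. L. Jacobsen and J. Cardy, Nucl. Phys. B **515**, 701 (1998).

[7] J. L. Jacobsen and M. Picco, Phys. Rev. E **61**, R13 (2000).

[8] I. A. Kovács, J.-Ch. Anglès d'Auriac and F. Iglói, arXiv:1406.2913.

[9] G. Delfino and N. Lamsen, Eur. Phys. J. B **92**, 278 (2019).

[10] L. Chayes and K. Shtengel, Commun. Math. Phys. **204**, 353 (1999).

[11] Z.-Y. Su and X. Sun, *The rounding length of the planar random-bond Potts model*, arXiv:2612.07742.

[12] W. Kinzel and E. Domany, Phys. Rev. B **23**, 3421 (1981).

[13] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, Phys. Rev. Lett. **56**, 746 (1986).

[14] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

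[15] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978).

[16] G. G. Lorentz, Amer. Math. Monthly **60**, 176 (1953).

[17] N. Ruozzi, arXiv:1202.6035 and arXiv:1309.6859.

[18] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. **349**, 47 (2017).

[19] L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023); arXiv:2011.04618.

[20] T. Zaslavsky, J. Combin. Theory B **51**, 46 (1991).

[21] J. T. Chayes, L. Chayes and R. Durrett, Probab. Theory Relat. Fields **77**, 307 (1988).
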